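\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Sc}{\mathcal S_0^+}
\newcommand{\E}{\mathbf E}
\renewcommand{\Pr}{\mathbf P}
\newcommand{\ol}[2]{\overline{#1#2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\sign}{sign}

\title{Sharp Error Bounds for Transformed Fr\'echet Means\\ in Hadamard Spaces}
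\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case $L^p$ error of the sample $\alpha$-Fr\'echet mean in Hadamard spaces, given the law of the distance from an observation to the population mean. Our upper and lower bounds agree up to a factor that depends only on $\alpha$. They hold for every $\alpha>1$, every sample size, and every $p\ge\max(1,\alpha-1)$, and symmetric distributions on the real line are extremal. For convex transformations with concave derivative, we prove a variance-over-sample-size bound whose constant is at most $9$ and tends to the optimal value $1$, uniformly in the space, the distribution, and the transformation. Consequences include optimal fast rates without entropy conditions, sharp moment conditions for the mean squared error, and the parametric rate for the Fr\'echet median under one condition on angles. This answers several questions of Sch\"otz.
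\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Transformed Fr\'echet Mean}
Let $Y$ be a random element of a metric space $(\Q,d)$, let $Y_1,\dots,Y_n$ be independent copies, and abbreviate $\ol yq:=d(y,q)$. A convex increasing function $\tau$ determines a population and a sample \emph{$\tau$-Fr\'echet mean},
\begin{equation}\label{eq:means}
m\in\argmin_{q\in\Q}\E[\tau(\ol Yq)-\tau(\ol Yo)],\qquad
m_n\in\argmin_{q\in\Q}\sum_{i=1}^n\tau(\ol{Y_i}q),
\end{equation}
where $o\in\Q$ is arbitrary. The choice $\tau(x)=x^\alpha/\alpha$ gives the \emph{power} or \emph{$\alpha$-Fr\'echet mean}, which is the barycenter for $\alpha=2$ and the median for $\alpha=1$. We ask how large the error $D_n:=\ol m{m_n}$ can be when the law of $R:=\ol Ym$ is given.

The answer involves two objects. With $\psi:=\tau'$, $R_i:=\ol{Y_i}m$, and independent uniform signs $\eps_i$, they are
\begin{equation}\label{eq:objects}
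\Lambda(t):=\E[\psi(R+t)-\psi(R)]\qquad\text{and}\qquad
W_n:=\frac1n\Big|\sum_{i=1}^n\eps_i\psi(R_i)\Big|.
\end{equation}
The first measures how fast the slope of the objective grows away from $m$. The second measures the noise in that slope. Both depend on $Y$ only through the law of $R$.

\subsection{Hadamard Spaces}
We work in \emph{Hadamard spaces}. These are the complete metric spaces in which any two points $x,z$ have a midpoint $w$ with
\begin{equation}\label{eq:cat}
\ol wq^2\le\tfrac12\ol xq^2+\tfrac12\ol zq^2-\tfrac14\ol xz^2\qquad\text{for all }q.
\end{equation}
Hilbert spaces, Hadamard manifolds, complete metric trees, and spaces of phylogenetic trees belong to this class; see \cite{BH,Stu} for background. Our upper bounds need neither finite dimension nor a lower curvature bound.

\subsection{Results}
\subsubsection{Power Fr\'echet Means}
Write $\sigma_\varphi:=\E[R^\varphi]$ and $\phi:=\frac{2-\alpha}{\alpha-1}$. For $\alpha\in(1,2]$, the main theorem of Sch\"otz \cite[Theorem 3.3, Corollary 3.5]{S} gives
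\begin{equation}\label{eq:old}
\|D_n\|_\alpha\le c_\alpha\Big(\sigma_{\alpha-1}^\phi\sigma_{2\alpha-2}^{\frac12}n^{-\frac12}
+\sigma_{\alpha-1}^{\frac\phi2}\sigma_\alpha^{\frac12}n^{-\frac1{2(\alpha-1)}}
+\sigma_\alpha^{\frac1\alpha}n^{-\frac1{\alpha(\alpha-1)}}\Big).
\end{equation}
We replace this by a bound that is sharp for each law of $R$ and each $n$. Let $\tilde m_n$ be the sample $\alpha$-Fr\'echet mean of the real numbers $\eps_1R_1,\dots,\eps_nR_n$. For all $\alpha>1$ and $p\ge\max(1,\alpha-1)$, Theorem~\ref{thm:power} states that
\begin{equation}\label{eq:new}
\|D_n\|_p\le c_\alpha\|\Lambda^{-1}(W_n)\|_p\asymp_\alpha\|\tilde m_n\|_p .
\end{equation}
So the real line is the worst case, up to a constant. This comparison fails for every smaller $p$ (Proposition~\ref{prp:limits}). Our results settle four points left open in \cite[Section 5]{S}.
\begin{itemize}
\item The middle term of \eqref{eq:old} can be deleted (Corollary~\ref{cor:moments}).
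\item The factor $\sigma_{\alpha-1}^\phi$ can be lowered to $\sigma_{\alpha-2}^{-1}$ as $n\to\infty$, but for $\alpha<2$ not uniformly in $n$ (Corollary~\ref{cor:rates}, Proposition~\ref{prp:limits}).
\item If $\Pr(R\le t)\ge bt^{\beta-\alpha}$ for small $t$, the fast rate $n^{-1/(2\beta-2)}$ holds in every Hadamard space, and it holds in expectation (Corollary~\ref{cor:rates}).
\item In Hilbert spaces and Hadamard manifolds, $\Lambda^{-1}(n^{-1/2})$ is the exact rate for every distribution with $0<\sigma_{2\alpha-2}<\infty$, where $\alpha\le2$ (Theorem~\ref{thm:manifold}).
\end{itemize}

\subsubsection{General Transformations}
For every $\tau$ with concave derivative, Theorem~\ref{thm:general} shows
\begin{equation}\label{eq:variance}
\E[\Lambda(D_n)^2]\le\min\big(9,\,1+22n^{-\frac15}\big)\,\frac{\E[\psi(R)^2]}n .
\end{equation}
For the arithmetic mean in a Hilbert space, equality holds with the factor $1$. We deduce that
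$\limsup_n n\E[D_n^2]\le\E[\psi(R)^2]/\E[\psi'(R)]^2$.
The moment condition we use for this is, on the real line, necessary for $\E[D_n^2]$ to be finite at all (Theorem~\ref{thm:mse}).

\subsubsection{Fr\'echet Median}
For $\tau(x)=x$ we have $\Lambda=0$, and an assumption on directions is needed. We obtain the parametric rate unless exactly half of the mass lies in one direction from $m$ and the other half lies opposite to it or at $m$ (Theorem~\ref{thm:median}).

\subsection{Proof Technique}
We bound the steepest descent of the empirical objective at $m$ by adding the observations one at a time in the tangent cone. The length of this nonlinear sum is dominated by a planar martingale with steps of length $\psi(R_i)$, and hence by a multiple of $nW_n$ in convex order. The empirical version of $\Lambda$ is controlled by the same variable $W_n$. The lower bounds rest on Harris' correlation inequality.

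Several ingredients have precedents. Tangent cones are used for barycenters in \cite{LPRS,BBS}. The addition in the cone is a known construction, see for instance \cite{DGPS}, and our recursion resembles Sturm's inductive mean \cite{Stu}. The idea of reducing to two dimensions comes from Kallenberg and Sztencel \cite{KS}. The second derivative estimate in Lemma~\ref{lem:growth} is, for concave $\psi$, due to Sch\"otz \cite{Svar}.

\subsection{Related Literature}
For $\alpha=2$, the bound $\E[D_n^2]\le\sigma_2/n$ was proved under a lower curvature bound in \cite{LPRS}. Stability arguments give the same order in all Hadamard spaces \cite{Esc,BS}. Boukhateb, Brunel, and Stromme \cite[Theorem 5.1]{BBS} recently reached the constant $1$ in that generality by a tangent cone argument. For the quadratic loss, \eqref{eq:variance} is therefore not new.

For $1<\alpha<2$, rates under entropy conditions go back to \cite{S19}, and dimension-free bounds to \cite{S}. The three-term bound \eqref{eq:old} has since been extended to weighted, non-identically distributed samples \cite{Sw}, where regularized inverse moments related to $\Lambda(t)/t$ also appear. Dependent samples are treated in \cite{RS}. These two papers widen the sampling model. We keep independent, identically distributed samples and determine the size of the error.

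\subsection{Outline}
Section~\ref{sec:prelim} fixes the setting and lists the standard facts we use. Section~\ref{sec:power} treats power means, and Section~\ref{sec:general} general transformations and the median. Section~\ref{sec:rates} discusses rates and optimality. All proofs are in the supplement.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Setup}
As in \cite{S}, let $\Sc$ consist of the convex functions $\tau\colon[0,\infty)\to[0,\infty)$ with $\tau(0)=0$ whose derivative $\psi$ is positive and concave on $(0,\infty)$. We set $\psi(0):=\psi(0+)$ and write $\psi'$ for the right derivative. For $\tau\in\Sc$ and $\theta\in[0,1]$, concavity gives
\begin{equation}\label{eq:concave}
\psi(\theta x)\ge\theta\psi(x),\qquad \tau(\theta x)\ge\theta^2\tau(x),\qquad \tau(x)\le x\psi(x)\le2\tau(x).
\end{equation}
Throughout, either $\tau\in\Sc$ or $\tau(x)=x^\alpha/\alpha$ with $\alpha>2$. The space $\Q$ is Hadamard and has more than one point, $Y$ takes values in a separable subset, and $\E[\psi(R)]<\infty$. We fix a minimizer $m$ and a measurable minimizer $m_n$ in \eqref{eq:means}. The signs $\eps_i$ are independent of the sample.

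\begin{notation}
We write $\|X\|_p:=\E[|X|^p]^{1/p}$ and $\sigma_f:=\E[f(R)]$, with $0^0:=1$, $0^\varphi:=\infty$ for $\varphi<0$, and $1/\infty:=0$. The empirical versions of $\Lambda$ and $\sigma_\varphi$ are $\Lambda_n$ and $\hat\sigma_\varphi$. Positive constants $c_\alpha$ depend only on $\alpha$ and may change between occurrences. The relation $\asymp_\alpha$ means equality up to such factors.
\end{notation}

\subsection{Geometry}\label{ssec:geometry}
The completed tangent cone $(T,d_T)$ at $m$ is a Hadamard space \cite[Theorem II.3.19]{BH}. Its elements can be multiplied by nonnegative scalars. With $|x|$ the distance to the apex $0$ and $\langle x,v\rangle:=|x||v|\cos\angle(x,v)$, we have $d_T(x,v)^2=|x|^2+|v|^2-2\langle x,v\rangle$. For $y\ne m$, let $u_y\in T$ be the unit vector pointing to $y$. The multiples of these vectors are dense in $T$. Set
\[
\chi(y,v):=\langle u_y,v\rangle\quad\text{for }y\ne m,\qquad \chi(m,v):=-|v|.
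\]
The map $\chi(y,\cdot)$ is continuous and positively homogeneous. It is $1$-Lipschitz on unit vectors, and $|\chi(y,v)|\le|v|$.

Let $\gamma$ be a unit-speed geodesic that starts at $m$ in direction $v$, and let $h(s):=d(y,\gamma(s))$. Then $h$ is convex and $1$-Lipschitz, and $h(s)^2-s^2$ is convex. Angle comparison and the first variation formula \cite[Proposition II.3.1, Corollary II.3.6]{BH} give
\begin{equation}\label{eq:cosine}
h(s)^2\ge h(0)^2+s^2-2h(0)s\chi(y,v),\qquad h'(0+)=-\chi(y,v).
\end{equation}
In particular, $y\mapsto u_y$ is continuous on $\Q\setminus\{m\}$.

\subsection{Probabilistic Inequalities}
For nonnegative random variables, $X\preceq Z$ means that $\E[\Phi(X)]\le\E[\Phi(Z)]$ for all nondecreasing convex $\Phi\colon[0,\infty)\to[0,\infty)$. It suffices to test Lipschitz functions $\Phi$. By convexity, $X_1\preceq c_1Z$ and $X_2\preceq c_2Z$ imply $X_1+X_2\preceq(c_1+c_2)Z$.

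Besides symmetrization, we use the following facts about independent real random variables $X_i$ with partial sums $\Sigma_k$, for $x>0$.
\begin{itemize}
\item If the $X_i$ are symmetric and $|\theta_i|\le1$, the inequalities of L\'evy, Kahane, and Hoffmann-J{\o}rgensen hold (see \cite[Theorem 4.4, Proposition 6.7]{LT} for the last two):
\begin{gather*}
\Pr(\max_k\Sigma_k>x)\le\Pr(|\Sigma_n|>x),\qquad
\Pr\Big(\Big|\sum_i\theta_iX_i\Big|>x\Big)\le2\Pr(|\Sigma_n|>x),\\
\Pr(|\Sigma_n|>3x)\le4\Pr(|\Sigma_n|>x)^2+\Pr(\max_i|X_i|>x).
\end{gather*}
\item If the $X_i$ are centered and $r\ge2$, then $\E|\Sigma_n|^r\le c_r\big((\sum_i\E X_i^2)^{r/2}+\sum_i\E|X_i|^r\big)$ (Rosenthal).
\item If the $X_i$ are centered, $X_i\le b$, and $\sum_i\E X_i^2\le v$, Bennett's inequality \cite[Theorem 2.9]{BLM} and $(1+u)\log(1+u)-u\ge\frac u2\log(1+u)$ give
\begin{equation}\label{eq:bennett}
\Pr(\Sigma_n\ge x)\le(1+bx/v)^{-x/(2b)}.
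\end{equation}
\item Two bounded, coordinatewise nondecreasing functions of $(X_1,\dots,X_n)$ have nonnegative covariance (Harris; \cite[Theorem 2.15]{BLM}).
\end{itemize}

\section{Power Fr\'echet Means}\label{sec:power}
In this section, $\tau(x)=x^\alpha/\alpha$ with $\alpha>1$. Then $\Lambda$ is an increasing bijection of $[0,\infty)$, and $\Lambda(t)\asymp_\alpha t\,\E[(R+t)^{\alpha-2}]$. Recall that $\tilde m_n$ minimizes $x\mapsto\sum_i|\eps_iR_i-x|^\alpha$ over $\R$.

\begin{theorem}\label{thm:power}
Let $\alpha\in(1,\infty)$. For all $n\in\N$ and $p\in[\max(1,\alpha-1),\infty)$,
\[
\|D_n\|_p\le c_\alpha\|\Lambda^{-1}(W_n)\|_p\qquad\text{and}\qquad
\|\tilde m_n\|_p\asymp_\alpha\|\Lambda^{-1}(W_n)\|_p .
\]
\end{theorem}

\begin{remark}
The variable $\eps_1R_1$ has $\alpha$-Fr\'echet mean $0$, and its distance from $0$ has the law of $R$. Thus the theorem identifies the largest $L^p$ error among all Hadamard spaces and all distributions with a prescribed law of $R$. The norms may be infinite. The constants do not depend on $p$, but those in our proof deteriorate as $\alpha\to1$ or $\alpha\to\infty$.
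\end{remark}

The bound splits into a typical error and the effect of the most distant observation.

\begin{corollary}\label{cor:two}
In the setting of Theorem~\ref{thm:power},
\[
\|\Lambda^{-1}(W_n)\|_p\asymp_{\alpha,p}\Lambda^{-1}(\E W_n)+\Big\|\Lambda^{-1}\Big(\frac1n\max_{i\le n}R_i^{\alpha-1}\Big)\Big\|_p .
\]
\end{corollary}

Since $\E W_n\le(\sigma_{2\alpha-2}/n)^{1/2}$, we can pass to bounds in terms of moments.

\begin{corollary}\label{cor:moments}
Let $n\in\N$.
\begin{enumerate}
\item If $\alpha\in(1,2]$ and $\sigma_\alpha<\infty$, then
\[
\|D_n\|_\alpha\le c_\alpha\Big(\sigma_{\alpha-1}^\phi\sigma_{2\alpha-2}^{\frac12}n^{-\frac12}+\sigma_\alpha^{\frac1\alpha}n^{-\frac1{\alpha(\alpha-1)}}\Big).
\]
\item If $\alpha\ge2$ and $0<\sigma_{2\alpha-2}<\infty$, then $\|D_n\|_2\le c_\alpha\sigma_{\alpha-2}^{-1}\sigma_{2\alpha-2}^{1/2}n^{-1/2}$.
\end{enumerate}
\end{corollary}

For $\alpha<2$, neither term in (i) can be omitted \cite[Proposition 5.11]{S}. The bound for the nonstandard loss in \cite[Theorem 3.3]{S} also follows from our results, see Remark~\ref{rem:recover}.

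\section{General Transformations}\label{sec:general}

\subsection{A Bound with Universal Constants}
The next theorem covers bounded and unbounded $\psi$ alike.

\begin{theorem}\label{thm:general}
Let $\tau\in\Sc$. For all $n\in\N$,
\[
\Lambda(D_n)\preceq6W_n\qquad\text{and}\qquad
\E[\Lambda(D_n)^2]\le\min\big(9,\,1+22n^{-\frac15}\big)\frac{\sigma_{\psi^2}}n .
\]
\end{theorem}

\begin{remark}
If $\psi\le B$, as for the Huber loss, exponential test functions give
$\Pr(\Lambda(D_n)\ge x)\le2\exp(-nx^2/(72B^2))$ for all $x\ge0$.
This needs no moment assumption. When $\sigma_{\psi'}>0$, it is informative down to $D_n$ of order $n^{-1/2}$, whereas the tail bounds of \cite[Section 4.1]{S} concern radii that do not shrink with $n$.
\end{remark}

\subsection{Mean Squared Error}
Set $\psi^{-1}(x):=\inf\{t\ge0:\psi(t)\ge x\}$ and consider the condition
\begin{equation}\label{eq:M}
\E[R^\xi]<\infty\quad\text{and}\quad\E\big[\psi^{-1}(\xi\psi(R))^2\big]<\infty\qquad\text{for some }\xi\in(0,1].
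\end{equation}

\begin{theorem}\label{thm:mse}
Let $\tau\in\Sc$ and assume $\sigma_{\psi'}\in(0,\infty]$.
\begin{enumerate}
\item If \eqref{eq:M} holds, then $\sigma_{\psi^2}<\infty$ and $\limsup_{n\to\infty}n\E[D_n^2]\le\sigma_{\psi^2}/\sigma_{\psi'}^2$.
\item If $\Q=\R$ and \eqref{eq:M} fails, then $\E[D_n^2]=\infty$ for all $n$.
\item If $\E[\tau(R)]<\infty$, then $\tau^{-1}(\E[\tau(D_n)])=O(n^{-1/2})$.
\end{enumerate}
\end{theorem}

\begin{remark}
The constant in (i) is the asymptotic variance on the real line, so it is optimal \cite[Corollary 5.9]{S}. For bounded $\psi$ and for $\psi(x)=\log(1+x)$, any moment of positive order implies \eqref{eq:M}. The first case includes the Huber loss, which \cite[Theorem 4.13]{S} excludes. In the second case, \cite[Example 3.12]{S} uses $25$ moments. Part (iii) reduces the hypotheses of \cite[Corollary 3.11(iii)]{S} to one moment.
\end{remark}

\subsection{Fr\'echet Median}
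Let $\angle_m(y,q)$ be the Alexandrov angle at $m$, with the convention $\angle_m(m,q):=\pi$.

\begin{theorem}\label{thm:median}
Let $\tau(x)=x$. Assume that no $q\ne m$ satisfies
\begin{equation}\label{eq:degenerate}
\Pr(\angle_m(Y,q)=0)=\Pr(\angle_m(Y,q)=\pi)=\tfrac12 .
\end{equation}
Then there are $c,C>0$ with $\Pr(D_n\ge t)\le Ce^{-cnt^2}$ for all $n\in\N$ and $t\in[0,1]$. If also $\E[R^\xi]<\infty$ for some $\xi>0$, then $\E[D_n^2]=O(n^{-1})$.
\end{theorem}

\begin{remark}
Under \eqref{eq:degenerate}, $Y$ lies almost surely in every bow tie, in the sense of \cite{S}, whose knots are $m$ and another point of the geodesic to $q$. Our hypothesis therefore follows from the population bow tie condition of \cite[Theorem 4.15]{S}, and the sample condition there is superfluous. The hypothesis cannot be dropped, as the uniform law on two points shows. It is not necessary either, since it excludes laws with a density on $\R$.
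\end{remark}

\section{Fast and Optimal Rates}\label{sec:rates}

\subsection{Rates for Power Fr\'echet Means}
We now fix the distribution, let $n\to\infty$, and put $r_n:=\Lambda^{-1}(n^{-1/2})$.

\begin{corollary}\label{cor:rates}
Let $\alpha\in(1,2]$, $\tau(x)=x^\alpha/\alpha$, and $p>0$. Assume $\sigma_{\max(p,2\alpha-2)}<\infty$.
\begin{enumerate}
\item We have $\|D_n\|_p=O(r_n)$.
\item If $\beta\in[\alpha,2]$ and $\liminf_{t\searrow0}t^{\alpha-\beta}\Pr(R\le t)>0$, then $\|D_n\|_p=O(n^{-\frac1{2(\beta-1)}})$.
\item If $p\in[1,2]$, then
$\limsup_{n\to\infty}\sqrt n\,\|D_n\|_p\le(\alpha-1)^{-1}\sigma_{\alpha-2}^{-1}\sigma_{2\alpha-2}^{1/2}$.
\end{enumerate}
\end{corollary}

In \cite[Theorem 5.1, Corollary 5.4]{S}, the rate in (ii) is obtained in probability under an entropy condition, and the rate $n^{-1/\beta}$ without one. By \cite[Corollary 5.10]{S}, the exponent in (ii) is optimal for $\beta\in(\alpha,2)$, and the constant in (iii) is optimal for $p=2$.

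\subsection{Optimality}
In singular spaces, stickiness can make $D_n$ much smaller than $r_n$ \cite[Example 5.14]{S}. In smooth spaces this does not happen.

\begin{theorem}\label{thm:manifold}
Let $\Q$ be a Hilbert space or a finite-dimensional Hadamard manifold. Let $\alpha\in(1,2]$, $\tau(x)=x^\alpha/\alpha$, and $0<\sigma_{2\alpha-2}<\infty$. Then
\[
\lim_{\eta\searrow0}\ \liminf_{n\to\infty}\ \Pr(\eta r_n<D_n\le r_n/\eta)=1 .
\]
\end{theorem}

Finally, three natural strengthenings of our bounds are false, already on the real line.

\begin{proposition}\label{prp:limits}
Let $\Q=\R$.
\begin{enumerate}
\item Let $\alpha\in(1,2)$ and $\rho_n=o(n^{-1/2})$. There is no $C$ such that
$\|D_n\|_\alpha\le C(\sigma_{\alpha-2}^{-1}\sigma_{2\alpha-2}^{1/2}n^{-1/2}+\sigma_\alpha^{1/\alpha}\rho_n)$
for all $n$ and all laws with $\sigma_{\alpha-2}<\infty$.
\item Let $\alpha>1$ and $0<p<\max(1,\alpha-1)$. There is no $C$ such that $\|D_n\|_p\le C\|\tilde m_n\|_p$ for all $n$ and all laws.
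\item The factor $\min(9,1+22n^{-1/5})$ in Theorem~\ref{thm:general} cannot be replaced by $1$.
\end{enumerate}
\end{proposition}

\clearpage
\begin{center}{\LARGE\bfseries Supplement}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}

We abbreviate $L:=\psi(R)$, $L_i:=\psi(R_i)$, $V_n:=\Lambda(D_n)$, and $\lambda_t(r):=\psi(r+t)-\psi(r)$. For power means we put $a:=\alpha-1$, so that $\psi(x)=x^a$. For $x\in[0,1]$, the number $1-x^a$ lies between $1-x$ and $a(1-x)$. Hence, for $t>0$,
\begin{equation}\label{eq:lambda}
\min(1,a)\,t(r+t)^{a-1}\le\lambda_t(r)\le\max(1,a)\,t(r+t)^{a-1}.
\end{equation}

\section{The Slope of the Empirical Objective}

\begin{lemma}\label{lem:slope}
There is a random variable $A_n$ with $0\le A_n\le\frac1n\sum_iL_i$ such that
\begin{enumerate}
\item $\frac1n\sum_iL_i\chi(Y_i,v)\le A_n$ for all unit vectors $v\in T$;
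\item $\E[A_n^2]\le\sigma_{\psi^2}/n$;
\item $A_n\preceq\pi W_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: First-order condition.} Differentiate the population objective at $m$ along the geodesic to $q\neq m$. Near $m$, the difference quotients are bounded by the integrable variable $\psi(R+1)$. So \eqref{eq:cosine} and the minimality of $m$ give
\begin{equation}\label{eq:foc}
\E[L\chi(Y,v)]\le0
\end{equation}
for $v=u_q$. By homogeneity and continuity, \eqref{eq:foc} holds for all $v\in T$.

\emph{Step 2: Summation in the cone.} For $x,z\in T$ with midpoint $w$, set $x\oplus z:=2w$. Inequality \eqref{eq:cat} in $T$, at the point $tv$, reads
\[
|w|^2-2t\langle w,v\rangle\le\tfrac14\big(|x|^2+2\langle x,z\rangle+|z|^2\big)-t\langle x,v\rangle-t\langle z,v\rangle .
\]
Letting $t\to\infty$ and setting $t=0$ yields
\[
\langle x,v\rangle+\langle z,v\rangle\le\langle x\oplus z,v\rangle,\qquad |x\oplus z|^2\le|x|^2+2\langle x,z\rangle+|z|^2 .
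\]
Let $S_0:=0$. If $Y_k\ne m$, let $S_k:=S_{k-1}\oplus L_ku_{Y_k}$. If $Y_k=m$, let $S_k$ be the multiple of $S_{k-1}$ of length $(|S_{k-1}|-L_k)_+$. In both cases, for all $v\in T$,
\begin{equation}\label{eq:recursion}
\begin{aligned}
\langle S_k,v\rangle&\ge\langle S_{k-1},v\rangle+L_k\chi(Y_k,v),\\
|S_k|^2&\le|S_{k-1}|^2+2L_k\chi(Y_k,S_{k-1})+L_k^2 .
\end{aligned}
\end{equation}
In particular, $\sum_iL_i\chi(Y_i,v)\le|S_n|$ for unit vectors $v$.

\emph{Step 3: A planar martingale.} Let $\mathcal F_k$ be generated by $(Y_i,\eps_i)_{i\le k}$. We construct a complex martingale with
\[
M_0=0,\qquad |M_k-M_{k-1}|=L_k,\qquad |M_k|\ge|S_k|.
\]
If $M_{k-1}=0$, then $S_{k-1}=0$, and we take $M_k:=\eps_kL_k$. Otherwise let $\zeta:=L_k\chi(Y_k,S_{k-1})/|M_{k-1}|$. Then $|\zeta|\le L_k$, and $\E[\zeta\mid\mathcal F_{k-1}]\le0\le\E L_k$ by \eqref{eq:foc}. Choose an $\mathcal F_{k-1}$-measurable $\theta\in[0,1]$ for which $\bar\zeta:=(1-\theta)\zeta+\theta L_k$ is conditionally centered. Note that $\zeta\le\bar\zeta\le L_k$, and set
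\[
M_k:=M_{k-1}+\frac{M_{k-1}}{|M_{k-1}|}\Big(\bar\zeta+\mathrm i\,\eps_k\sqrt{L_k^2-\bar\zeta^2}\Big).
\]
The increment is conditionally centered and has modulus $L_k$. By \eqref{eq:recursion},
\[
|M_k|^2=|M_{k-1}|^2+2|M_{k-1}|\bar\zeta+L_k^2\ge|S_k|^2 .
\]
Now $A_n:=|M_n|/n$ satisfies (i), and (ii) follows from the orthogonality of martingale increments.

\emph{Step 4: Convex order.} Fix $\omega\in\R$ and put $\Delta_k:=\operatorname{Re}(e^{\mathrm i\omega}(M_k-M_{k-1}))$. Condition on $\mathcal F_{k-1}$, and let $\Delta_k'$ be an independent copy of $\Delta_k$ and $\eps$ a further independent sign. For convex Lipschitz $f\colon\R\to\R$,
\[
\E f(x+\Delta_k)\le\E f\big(x+\eps(\Delta_k-\Delta_k')\big)\le\E f(x+2\eps\Delta_k)\le\E f(x+2\eps L_k).
\]
The last step uses that $s\mapsto f(x+s)+f(x-s)$ is nondecreasing on $[0,\infty)$. As $L_k$ is independent of $\mathcal F_{k-1}$, the right-hand side is a deterministic convex Lipschitz function of $x$. Applying this for $k=n,\dots,1$ gives $\E f(\sum_k\Delta_k)\le\E f(2\sum_k\eps_kL_k)$. Finally, $|M_n|$ is the average of $\frac\pi2|\operatorname{Re}(e^{\mathrm i\omega}M_n)|$ over $\omega\in[0,2\pi]$. Jensen's inequality yields (iii).
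\end{proof}

\begin{lemma}\label{lem:growth}
If $\tau\in\Sc$, then $\Lambda_n(D_n)\le A_n$. For power means with $\alpha>2$, we have $\Lambda_n(D_n)\le c_\alpha A_n$.
\end{lemma}

\begin{proof}
Assume $t:=D_n>0$. Let $\gamma\colon[0,t]\to\Q$ be the geodesic from $m$ to $m_n$, with direction $v$. Put $h(s):=d(Y_i,\gamma(s))$ and $f_i:=\tau\circ h$, a convex function. Since $h^2$ is strictly convex, $h$ takes each value at most twice. So for almost every $s$, we have $h(s)>0$ and $\psi$ is differentiable at $h(s)$. Convexity of $h(s)^2-s^2$ gives $hh''+h'^2\ge1$ almost everywhere. Therefore, almost everywhere,
\[
f_i''=\psi'(h)h'^2+\psi(h)h''\ge\psi'(h)h'^2+\frac{\psi(h)}h(1-h'^2)\ge\min\Big(\psi'(h),\frac{\psi(h)}h\Big).
\]
For $\tau\in\Sc$, the minimum is $\psi'(h(s))\ge\psi'(R_i+s)$, and $\int_0^t\psi'(R_i+s)\,ds=\lambda_t(R_i)$. For $a>1$, the minimum is $h(s)^{a-1}\ge|R_i-s|^{a-1}$. Here $|R_i-s|\ge(R_i+t)/8$ on the first quarter of $[0,t]$ if $R_i\ge t/2$, and on the last quarter otherwise. By \eqref{eq:lambda}, the integral is then at least $c_\alpha\lambda_t(R_i)$.

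With $\kappa=1$ or $\kappa=c_\alpha$, respectively, convexity and \eqref{eq:cosine} yield
\[
f_i'(t-)\ge f_i'(0+)+\int_0^tf_i''(s)\,ds\ge-L_i\chi(Y_i,v)+\kappa\lambda_t(R_i).
\]
As $m_n$ is a minimizer, $\sum_if_i'(t-)\le0$. Now apply Lemma~\ref{lem:slope}(i).
\end{proof}

\begin{proposition}\label{prp:core}
If $\tau\in\Sc$, then $V_n\le A_n+Z_n$ for some $Z_n\preceq2W_n$. For power means with any $\alpha>1$, we have $V_n\preceq c_\alpha W_n$.
\end{proposition}

\begin{proof}
Let $\tau\in\Sc$. By Lemma~\ref{lem:growth}, $V_n\le A_n+Z_n$ with $Z_n:=\sup_{t\ge0}(\Lambda(t)-\Lambda_n(t))$. Set
\[
g_t(r):=\psi(r)+\psi(t)-\psi(r+t)-\psi(0).
\]
This function is continuous and nondecreasing in $t$, with $g_0(r)=0$ and $g_t(r)\le\psi(r)$. By symmetrization,
\[
Z_n=\sup_t\frac1n\sum_i\big(g_t(R_i)-\E g_t(R)\big)\preceq\frac2n\sup_t\sum_i\eps_ig_t(R_i).
\]
Condition on the sample, and choose random times $T_i\in(0,\infty]$, independent of the signs, with $g_t(R_i)=L_i\Pr(T_i\le t)$ for all $t$. Jensen's inequality gives
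\[
\sup_t\sum_i\eps_ig_t(R_i)\preceq\sup_t\sum_i\eps_iL_i\ind_{\{T_i\le t\}} .
\]
The right-hand side is at most the largest partial sum, possibly empty, of the $\eps_iL_i$ arranged in the order of the $T_i$. L\'evy's inequality, applied given the $T_i$, shows $Z_n\preceq2W_n$. Together with Lemma~\ref{lem:slope}(iii), this also proves the second claim for $\alpha\le2$.

Now let $a>1$ and $b:=\sigma_{a-1}^{1/(a-1)}$. By \eqref{eq:lambda}, $\Lambda(t)\asymp_\alpha t^a+t\sigma_{a-1}$, and likewise for $\Lambda_n$. Distinguishing $t\ge b$ and $t<b$, we find
$t\sigma_{a-1}\le t^a+t\hat\sigma_{a-1}+b|\sigma_{a-1}-\hat\sigma_{a-1}|$. Lemma~\ref{lem:growth} and symmetrization give
\[
V_n\le c_\alpha\big(A_n+b|\sigma_{a-1}-\hat\sigma_{a-1}|\big),\qquad
b|\sigma_{a-1}-\hat\sigma_{a-1}|\preceq\frac2n\Big|\sum_i\eps_ibR_i^{a-1}\Big| .
\]
The number $bR^{a-1}$ lies between $b^a$ and $R^a$. For nondecreasing convex $\Phi$, this implies
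\[
\Phi(R^a)-\Phi(bR^{a-1})\ge\Phi'(b^a+)\,(R^a-bR^{a-1}).
\]
The right-hand side has nonnegative mean because $b^a\le\sigma_a$. Thus $bR^{a-1}\preceq R^a$. Since $x\mapsto\E\Phi(|z+\eps_ix|)$ is convex and nondecreasing on $[0,\infty)$, we may replace $bR_i^{a-1}$ by $R_i^a$ one index at a time. Hence $b|\sigma_{a-1}-\hat\sigma_{a-1}|\preceq2W_n$, and Lemma~\ref{lem:slope}(iii) completes the proof.
\end{proof}

\section{Proofs of Section: Power Fr\'echet Means}
The ratios $\lambda_t(r)/t$ and $\lambda_t(r)/t^a=(r/t+1)^a-(r/t)^a$ are monotone in $t$. For $a\le1$ the first decreases and the second increases, and for $a\ge1$ the reverse holds. Therefore, for $K\ge1$,
\begin{equation}\label{eq:scaling}
K^{1/\max(1,a)}\Lambda^{-1}(s)\le\Lambda^{-1}(Ks)\le K^{1/\min(1,a)}\Lambda^{-1}(s).
\end{equation}
Let $p\ge\max(1,a)$ and $F:=(\Lambda^{-1})^p$. By \eqref{eq:scaling}, $F(s)/s$ is nondecreasing. So $\Phi(s):=\int_0^sF(u)u^{-1}du$ is convex, and $F(s/2)\le\Phi(s)\le F(s)$. It follows that, for $K\ge1$,
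\begin{equation}\label{eq:transfer}
X\preceq KZ\quad\Longrightarrow\quad\|\Lambda^{-1}(X)\|_p\le(2K)^{1/\min(1,a)}\|\Lambda^{-1}(Z)\|_p .
\end{equation}

\begin{lemma}\label{lem:lower}
For all $t>0$, we have $\Pr(|\tilde m_n|>t)\ge\frac14\Pr(W_n>c_\alpha\Lambda(t))$.
\end{lemma}

\begin{proof}
Extend $\psi$ to an odd function on $\R$ and put $X_i:=\eps_iR_i$. Then $\tilde m_n>t$ if and only if $\sum_i\psi(X_i-t)>0$.

\emph{Case $a\le1$.} The difference $\psi(x)-\psi(x-t)$ is at most $t(|x|-t)^{a-1}$ for $|x|\ge2t$, and at most $2t^a$ in general. With \eqref{eq:lambda}, this gives
\begin{equation}\label{eq:increment}
\psi(x)-\psi(x-t)\le6t(|x|+t)^{a-1}\le\tfrac6a\lambda_t(|x|).
\end{equation}
Let $u:=12n\Lambda(t)/a$ and $E:=\{\Lambda_n(t)\le2\Lambda(t)\}$. By \eqref{eq:increment} and symmetry, $|\tilde m_n|>t$ on $E\cap\{nW_n>u\}$. The indicator of $E$ is nondecreasing in each $R_i$, and $\Pr(E)\ge\frac12$ by Markov's inequality. Set
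\[
G:=\Pr(nW_n>u\mid R_1,\dots,R_n),\qquad
G^*:=\sup_{\theta\in[0,1]^n}\Pr\Big(\Big|\sum_i\theta_i\eps_iL_i\Big|>u\Bigm|R_1,\dots,R_n\Big).
\]
As a function of $(R_1,\dots,R_n)$, $G^*$ is lower semicontinuous and coordinatewise nondecreasing. Kahane's inequality gives $G\le G^*\le2G$. By Harris' inequality,
\[
\Pr(|\tilde m_n|>t)\ge\E[G\ind_E]\ge\tfrac12\E[G^*]\Pr(E)\ge\tfrac14\Pr(nW_n>u).
\]

\emph{Case $a>1$.} Write $\psi(x-t)=f_1(x)-f_2(x)$, where $f_1(x):=\sign(x)(|x|-t)_+^a$ and
\[
f_2(x):=\begin{cases}0,&x\ge t,\\(t-x)^a,&|x|\le t,\\(|x|+t)^a-(|x|-t)^a,&x\le-t.\end{cases}
\]
Then $f_1$ is nondecreasing, $f_2$ is nonincreasing, and $0\le f_2(x)\le2a\lambda_t(|x|)$. Let $u:=4an\Lambda(t)$. Harris' inequality for the $X_i$ and Markov's inequality give
\[
\Pr(\tilde m_n>t)\ge\Pr\Big(\sum_if_1(X_i)>u\Big)\Pr\Big(\sum_if_2(X_i)\le u\Big)\ge\frac12\Pr\Big(\sum_if_1(X_i)>u\Big).
\]
As $R_i^a\le2^{a-1}((R_i-t)_+^a+t^a)$, Kahane's inequality, applied given the $R_i$, yields
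\[
\Pr\big(nW_n>2^{a-1}(u+nt^a)\big)\le2\Pr\Big(\Big|\sum_if_1(X_i)\Big|>u\Big).
\]
Combine the last two displays, using symmetry and $t^a\le\Lambda(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Proposition~\ref{prp:core} and \eqref{eq:transfer} give the bound on $\|D_n\|_p$. Applied to $\eps_1R_1$ in $\R$, it also bounds $\|\tilde m_n\|_p$ from above. Integrating Lemma~\ref{lem:lower} against $pt^{p-1}dt$ gives $\E|\tilde m_n|^p\ge\frac14\E F(W_n/c_\alpha)$. By \eqref{eq:scaling}, this is the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Put $L^*:=\max_iL_i/n$. Jensen's inequality gives $\E W_n\preceq W_n$. It also gives $L^*\preceq W_n$, because $L^*\le\E[W_n\mid R_1,\dots,R_n]$. So the lower bound follows from \eqref{eq:transfer}.

For the upper bound, assume $\E F(L^*)<\infty$. Then $\E F(W_n)<\infty$, as $W_n\le nL^*$. Let $K:=3^{p/\min(1,a)}$ and $u_0:=8K\E W_n$, so that $\Pr(W_n>u_0)\le1/(8K)$. By \eqref{eq:scaling} and the Hoffmann-J{\o}rgensen inequality,
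\[
\E F(W_n)\le K\int_0^\infty\Pr(W_n>3u)\,dF(u)\le KF(u_0)+\tfrac12\E F(W_n)+K\E F(L^*).
\]
Rearrange and use \eqref{eq:scaling} again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
Let $s:=(\sigma_{2a}/n)^{1/2}=\|W_n\|_2$. Part (ii) follows from $\Lambda(t)\ge t\sigma_{a-1}$ and Proposition~\ref{prp:core}.

For (i), \eqref{eq:lambda} and Jensen's inequality give $\Lambda(t)\ge at(\sigma_a+t^a)^{-\phi}$. Hence
\begin{equation}\label{eq:inverse}
\Lambda^{-1}(w)\le c_\alpha\max(\sigma_a^\phi w,\,w^{1/a}).
\end{equation}
We have $\E W_n\le s$, $\|L^*\|_\alpha\le\|L^*\|_2\le s$, and $\E[(L^*)^{\alpha/a}]\le\sigma_\alpha n^{-1/a}$. So Theorem~\ref{thm:power} and Corollary~\ref{cor:two} yield
\[
\|D_n\|_\alpha\le c_\alpha\big(\sigma_a^\phi s+s^{1/a}+\sigma_\alpha^{1/\alpha}n^{-1/(a\alpha)}\big).
\]
If $s\le\sigma_a$, then $s^{1/a}\le\sigma_a^\phi s$. Otherwise, H\"older's inequality gives $ns^2=\sigma_{2a}\le\sigma_a^{1-a}\sigma_\alpha^a\le s^{1-a}\sigma_\alpha^a$, that is, $s^{1/a}\le\sigma_\alpha^{1/\alpha}n^{-1/(a\alpha)}$.
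\end{proof}

\begin{remark}\label{rem:recover}
Let $\alpha\le2$. By \eqref{eq:inverse}, the loss $D_n^2(\sigma_a+D_n^a)^{-\phi}$ is at most $c_\alpha(\sigma_a^\phi V_n^2+V_n^{\alpha/a})$. Proposition~\ref{prp:core} and Rosenthal's inequality bound its mean by $c_\alpha(\sigma_a^\phi s^2+s^{\alpha/a}+\sigma_\alpha n^{-1/a})$. The case distinction above removes the middle term, and what remains is \cite[Theorem 3.3]{S}.
\end{remark}

\section{Proofs of Section: General Transformations}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Proposition~\ref{prp:core} and Lemma~\ref{lem:slope} give $V_n\preceq(\pi+2)W_n$ and $\|V_n\|_2\le3(\sigma_{\psi^2}/n)^{1/2}$. It remains to obtain the factor $1+22\eta$, where $\eta:=n^{-1/5}$. We may assume $n\ge32$ and $\mu:=\E L>0$.

Let $s>0$ with $\Pr(V_n>s)>0$, and choose $t$ with $\Lambda(t)=s$. If $V_n>s$, then $D_n>t$, so $\Lambda_n(t)\le A_n$ by Lemma~\ref{lem:growth}. The variable $\lambda_t(R)$ has mean $s$, and
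\[
0\le\lambda_t(R)\le\psi(t)\le\E\psi(R+t)=s+\mu .
\]
Its variance is therefore at most $s\mu$. Applying \eqref{eq:bennett} to the variables $s-\lambda_t(R_i)\le s$, we get
\begin{align*}
\Pr(V_n>s)&\le\Pr(A_n>(1-\eta)s)+\Pr(s-\Lambda_n(t)\ge\eta s)\\
&\le\Pr(A_n>(1-\eta)s)+(1+\eta s/\mu)^{-k},
\end{align*}
where $k:=n\eta/2\ge8$. Integration against $2s\,ds$ yields
\[
\E[V_n^2]\le\frac{\sigma_{\psi^2}}{(1-\eta)^2n}+\frac{2\mu^2}{\eta^2(k-1)(k-2)}\le(1+6\eta)\frac{\sigma_{\psi^2}}n+\frac{16\eta\mu^2}n .
\]
Here we used $\eta\le\frac12$, $(k-1)(k-2)\ge k^2/2$, and $n\eta^5=1$. Finally, $\mu^2\le\sigma_{\psi^2}$.
\end{proof}

The function $\Lambda$ may be bounded, so large errors need a separate estimate.

\begin{lemma}\label{lem:far}
Let $\tau\in\Sc$, and let $g(x)=x^2$ or $g(x)=x\psi(x)$. Assume that $R^\xi$, $L^2$, and $g(\psi^{-1}(\xi L))$ are integrable for some $\xi\in(0,1]$. Then there is $K$ with $\E[(g(D_n)-g(K))_+]=o(n^{-1})$.
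\end{lemma}

\begin{proof}
Constants $C$ do not depend on $n$ or $t$. Suppose $D_n\ge t>0$, and let $q$ be the point at distance $t$ from $m$ on the geodesic to $m_n$. By convexity, $\sum_i(\tau(\ol{Y_i}q)-\tau(R_i))\le0$. Every summand is at least $-tL_i$. If $R_i\le t/4$, it is at least $\tau(3t/4)-\tau(t/4)\ge t\psi(t)/8$. If $R_i>t/4$, then $\psi(t)\le4L_i$. Together, these facts imply
\[
\sum_iU_i\ge x,\qquad\text{where }U_i:=L_i\ind_{\{R_i>t/4\}}\text{ and }x:=n\psi(t)/12 .
\]
By the Cauchy--Schwarz and Markov inequalities, $\E U_1\le Ct^{-\xi/2}$. Choose $K\ge1$ such that $\E U_1\le\psi(t)/24$ for all $t\ge K$. Let $k:=48/\xi$ and $\bar U_i:=\min(U_i,x/k)$. For $t\ge K$, \eqref{eq:bennett} gives
\[
\Pr(D_n\ge t)\le n\Pr(L>x/k)+\big(2kn\E[\bar U_1^2]/x^2\big)^{k/4}.
\]
As $\E[\bar U_1^2]\le\min(\sigma_{\psi^2},\,x\E U_1/k)$, the bracket is at most $C\min(n^{-1},t^{-\xi/2})\le Cn^{-1/2}t^{-\xi/4}$. The second term is thus at most $Cn^{-2}t^{-3}$. Integrating against $dg(t)$ over $[K,\infty)$, where $g'(t)\le Ct$, we obtain
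\[
\E[(g(D_n)-g(K))_+]\le n\E\big[g(\psi^{-1}(12kL/n))\ind_{\{12kL>n\psi(K)\}}\big]+Cn^{-2}.
\]
The value $g(\psi^{-1}(z))$ equals $\psi^{-1}(z)^2$ or $z\psi^{-1}(z)$. By \eqref{eq:concave}, $\psi^{-1}(\theta z)\le\theta\psi^{-1}(z)$ for $\theta\in(0,1]$. So for $n\ge12k/\xi$, we have $g(\psi^{-1}(12kL/n))\le Cn^{-2}g(\psi^{-1}(\xi L))$. The claim follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mse}]
(i) From $\psi(x)\le\psi(1)(1+x)$ we get $\xi L\le\psi(1)(1+\psi^{-1}(\xi L))$, so $\sigma_{\psi^2}<\infty$. The variables $nW_n^2$ are uniformly integrable, since they converge in law to a limit with the same mean. For fixed $x>0$, Theorem~\ref{thm:general} therefore gives
\[
\Pr(V_n\ge x)\le4x^{-2}\E[(6W_n-x/2)_+^2]=o(n^{-1}).
\]
The ratio $\Lambda(\delta)/\delta$ increases to $\sigma_{\psi'}$ as $\delta\searrow0$. In particular, $\Lambda(\delta)>0$ for all $\delta>0$. With $K$ from Lemma~\ref{lem:far},
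\begin{equation}\label{eq:near}
\E[\min(D_n,K)^2]\le\frac{\delta^2}{\Lambda(\delta)^2}\E[V_n^2]+K^2\Pr(V_n\ge\Lambda(\delta))
\le\frac{\delta^2}{\Lambda(\delta)^2}\frac{\sigma_{\psi^2}}n+o(n^{-1}).
\end{equation}
Add the bound of Lemma~\ref{lem:far} for $g(x)=x^2$. Then let $n\to\infty$ and $\delta\searrow0$.

(ii) Let $m=0$ and suppose $\E[D_n^2]<\infty$ for some $n$. As $m_n$ lies between the extreme observations, $\Pr(D_n>t)\ge\Pr(Y>t)^n+\Pr(Y<-t)^n$. Hence $\Pr(R>t)=O(t^{-2/n})$ and $\E[R^{1/n}]<\infty$.

Choose $\rho$ with $\Pr(R\le\rho)>0$, and suppose $R_2,\dots,R_n\le\rho$. We claim that $L_1\le2n\psi(D_n+\rho)$. If $D_n\ge R_1/2$, this follows from \eqref{eq:concave}. Otherwise, moving $m_n$ towards $Y_1$ cannot decrease the objective, so
\[
\tfrac12L_1\le\psi(\ol{Y_1}{m_n})\le(n-1)\psi(D_n+\rho).
\]
Thus $D_n+\rho\ge\psi^{-1}(L_1/(2n))$ on an event of positive probability that is independent of $Y_1$. So \eqref{eq:M} holds with $\xi=1/(2n)$.

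(iii) We have $\psi^{-1}(L)\le R$ and $L^2\le\psi(1)(1+R)L$. By \eqref{eq:concave}, Lemma~\ref{lem:far} applies with $\xi=1$ and $g(x)=x\psi(x)$, and \eqref{eq:near} remains valid. Also by \eqref{eq:concave},
\[
\tau(x)\le g(x)\le2\tau(n^{-1/2})(1+nx^2)\qquad\text{and}\qquad\tau(1)/n\le\tau(n^{-1/2}).
\]
Hence, for some $C\ge1$,
\[
\E\tau(D_n)\le\E g(\min(D_n,K))+o(n^{-1})\le C\tau(n^{-1/2})\le\tau(Cn^{-1/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
For unit vectors $v\in T$, write $\chi_i:=\chi(Y_i,v)$ and
\[
\bar\chi(v):=\frac1n\sum_i\chi_i,\qquad H_n(v):=\frac1n\sum_i\frac{1-\chi_i^2}{1+R_i},\qquad J_n(v):=H_n(v)+|\bar\chi(v)| .
\]
Let $J$ be the population version of $J_n$. Both functions are $3$-Lipschitz.

\emph{Step 1: Reduction.} Suppose $t:=\min(D_n,1)>0$ and $v:=u_{m_n}$. Let $q$ be the point at distance $t$ from $m$ on the geodesic to $m_n$. By \eqref{eq:cosine},
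\[
\ol{Y_i}q\ge\sqrt{(R_i-t\chi_i)^2+t^2(1-\chi_i^2)}\ge R_i-t\chi_i+\frac{t^2(1-\chi_i^2)}{2(R_i+t)} .
\]
As $\sum_i\ol{Y_i}q\le\sum_iR_i$, we get $0\le\frac t2H_n(v)\le\bar\chi(v)\le A_n$. Thus
\begin{equation}\label{eq:median}
\min(D_n,1)\,J_n(v)\le3A_n\qquad\text{and}\qquad\bar\chi(v)\ge0 .
\end{equation}

\emph{Step 2: A uniform lower bound on $J_n$.} The law of $Y$ is inner regular. Choose a nonempty compact set $\mathcal K\subset\Q\setminus\{m\}$ with $\Pr(Y\in\mathcal K\cup\{m\})\ge0.9$. The set $\mathcal U:=\{u_y:y\in\mathcal K\}$ is compact. Since $J(u_q)=0$ is equivalent to \eqref{eq:degenerate}, there is $\delta\in(0,1]$ with $J\ge8\delta$ on $\mathcal U$. Fix a finite $\delta$-net in $\mathcal U$, and let $I:=\{i:Y_i\in\mathcal K\cup\{m\}\}$. By Hoeffding's inequality, with probability at least $1-Ce^{-cn}$, we have $J_n\ge7\delta$ on the net and $|I|\ge0.8n$. We work on this event.

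Let $v$ be a unit vector with $\bar\chi(v)\ge0$. If $d_T(v,\mathcal U)\le\delta$, then $J_n(v)\ge\delta$. Otherwise, $1-\chi_i\ge\delta^2/2$ for all $i\in I$. Moreover, $\bar\chi(v)\ge0$ implies $\sum_{i\in I}(1+\chi_i)\ge n-2(n-|I|)\ge0.6n$. In both cases,
\[
J_n(v)\ge\eta:=\frac{0.3\,\delta^2}{1+\max_{y\in\mathcal K}\ol ym}.
\]

\emph{Step 3: Conclusion.} By \eqref{eq:median}, $\Pr(D_n\ge t)\le Ce^{-cn}+\Pr(A_n\ge\eta t/3)$ for $t\in(0,1]$. Lemma~\ref{lem:slope}(iii) gives $\Pr(A_n\ge x)\le2\exp(-nx^2/(2\pi^2))$, which proves the tail bound. It follows that $\E[\min(D_n,K)^2]=O(n^{-1})$ for each $K$. Lemma~\ref{lem:far} with $g(x)=x^2$ completes the proof.
\end{proof}

\section{Proofs of Section: Fast and Optimal Rates}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
By Theorem~\ref{thm:general} and Rosenthal's inequality, $\sqrt nV_n$ is bounded in $L^{\max(2,p/a)}$. By \eqref{eq:scaling}, $D_n\le r_n\max(1,\sqrt nV_n)^{1/a}$, which proves (i). Part (ii) follows because $\Lambda(t)\ge(2^a-1)t^a\Pr(R\le t)$.

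For $a=1$, part (iii) is immediate from Theorem~\ref{thm:general}. For $a<1$ and $\delta>0$, \eqref{eq:scaling} gives
\[
D_n\le\frac\delta{\Lambda(\delta)}V_n+\delta\Big(\frac{V_n}{\Lambda(\delta)}\Big)^{1/a}.
\]
The $L^p$ norm of the second term is $O(n^{-1/(2a)})=o(n^{-1/2})$. Apply Theorem~\ref{thm:general} to the first term, and use $\Lambda(\delta)/\delta\to a\sigma_{\alpha-2}$ as $\delta\searrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
The upper bound on $D_n$ follows from Corollary~\ref{cor:rates}(i) with $p=2a$. For the lower bound, constants $C$ may depend on $\alpha$, $\Q$, and the law of $Y$.

Let $h:=d(y,\cdot)$. At points $q\ne y$ with $\ol qm\le1$, we have $0\le\operatorname{Hess}h\le C(1+1/h)$, uniformly in $y$. In a Hilbert space this is a direct computation. On a manifold, if $h(q)\le1$, it follows from Hessian comparison, because the curvature is bounded on the closed ball of radius $2$ about $m$. If $h(q)>1$, let $z$ be the point at distance $1$ from $q$ on the geodesic to $y$. Then $h\le\ol yz+d(z,\cdot)$ with equality at $q$, which reduces the claim to the previous case.

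The function $\tau\circ h$ is $C^1$, and its Hessian at such points has norm at most $C(h^{a-1}+h^a)$. Suppose $D_n\le t\le1$. The gradient of the averaged empirical objective vanishes at $m_n$. At $m$ it equals $-\Gamma_n$, where $\Gamma_n:=\frac1n\sum_{i:Y_i\ne m}L_iu_{Y_i}$. Integrating the Hessian along the geodesic and using \eqref{eq:increment}, we get
\[
|\Gamma_n|\le\frac Cn\sum_i\int_0^t\big(|R_i-s|^{a-1}+(R_i+1)^a\big)\,ds\le C\big(\Lambda_n(t)+t(1+\hat\sigma_a)\big).
\]
The right-hand side has mean at most $C\Lambda(t)$, since $\Lambda(t)\ge t\Lambda(1)$. Take $t=\eta r_n$ with $\eta\le1$ and $n$ large. Then $\Lambda(t)\le\eta^an^{-1/2}$, and Markov's inequality gives
\[
\Pr(D_n\le\eta r_n)\le\Pr(\sqrt n|\Gamma_n|\le\eta^{a/2})+C\eta^{a/2}.
\]
The vector $Lu_Y$, read as $0$ if $Y=m$, is centered by \eqref{eq:foc}. One of its coordinates has positive finite variance. By the central limit theorem, the upper limit of the right-hand side as $n\to\infty$ is at most $C\eta^{a/2}$.
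\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:limits}]
If all observations lie in $\{-1,1\}$ and have average $\bar y$, their $\alpha$-Fr\'echet mean is $\Theta(\bar y)$, where $\Theta(x):=\tanh(a^{-1}\operatorname{artanh}x)$. For $a\le1$, we have $|\Theta(x)|\ge|x|$.

(i) Let $n\ge2$. Take $Y$ symmetric, with $R=\delta\in(0,1)$ with probability $1/n$ and $R=1$ otherwise. With probability at least $\frac14$, all $R_i$ equal $1$. Hence $\|D_n\|_\alpha\ge cn^{-1/2}$ for a universal $c>0$. As $\delta\to0$, we have $\sigma_{\alpha-2}\to\infty$, while $\sigma_{2\alpha-2},\sigma_\alpha\le1$. The proposed bound would give $cn^{-1/2}\le C\rho_n$, which is false for large $n$.

(ii) First let $p<a$. Let $Y=-1$ with probability $1-\delta$ and $Y=b:=((1-\delta)/\delta)^{1/a}$ otherwise, so that $m=0$. Fix $n$ and let $\delta\to0$. Then $D_n\to1$ in probability. Samples containing $b$ contribute at most $n\delta b^p\to0$ to $\E|\tilde m_n|^p$. So $\E|\tilde m_n|^p\to\E|\Theta(\frac1n\sum_i\eps_i)|^p$, which is arbitrarily small for large $n$.

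Now let $a\le p<1$ and $\eta\in(0,\frac12)$. Let $Y=n^{1/a}$ with probability $\eta/n$, and $Y=\pm1$ with probabilities $(1-\eta/n\mp\eta)/2$. Again $m=0$. Let $N$ count the observations equal to $n^{1/a}$. Restricting to $\{N=0\}$, the law of large numbers gives $\liminf_n\E[D_n^p]\ge e^{-\eta}\eta^p$. Lemmas~\ref{lem:slope} and~\ref{lem:growth}, applied to the symmetrized sample, give $|\tilde m_n|^a\le2\hat\sigma_a\le2+2N$. The contribution of $\{N=0\}$ to $\E|\tilde m_n|^p$ vanishes as $n\to\infty$, so
\[
\limsup_n\E|\tilde m_n|^p\le\sum_{k\ge1}(2+2k)^{p/a}\frac{\eta^k}{k!}\le c_{\alpha,p}\,\eta .
\]
Since $\eta^p/\eta\to\infty$ as $\eta\to0$, no constant $C$ exists.

(iii) Let $\psi(x)=\min(x,1)$, and let $Y$ equal $0,2,-2$ with probabilities $\frac12,\frac14,\frac14$. Then $m=0$, $\Lambda(t)=\frac12\min(t,1)$, and $\sigma_{\psi^2}=\frac12$. Let $N$ count the zeros in the sample, and let $S:=\frac12\sum_iY_i$. Outside an event of exponentially small probability, $|S|<n/4\le N$, and then $m_n=S/N$. We have $\E[S^2\mid N]=n-N$. A Taylor expansion of $x^{-2}-x^{-1}$ at $x=\frac12$ now gives
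\[
\E[\Lambda(D_n)^2]=\frac1{2n}\Big(1+\frac5n+o(n^{-1})\Big),
\]
which exceeds $\sigma_{\psi^2}/n$ for large $n$.
\end{proof}

\end{document}
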